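\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Cross}{\mathrm{Cross}}
\numberwithin{equation}{section}

\begin{document}
\title{The Harris criterion fails for Gaussian waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Harris criterion is conjectured to decide whether the level sets of a
stationary Gaussian field belong to the universality class of Bernoulli
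percolation. We show that it is not a sufficient condition in dimensions
$d\ge3$. For the monochromatic random wave on $\R^3$, which satisfies the
criterion, we prove that the critical window for crossing a box of size $s$ has
width at least $c/s$. Its correlation length exponent is therefore at least $1$,
whereas the accepted value for percolation is $0.876$. In every dimension
$d\ge3$ we also exhibit fields that satisfy the criterion, have polynomially
decaying correlations, and have an arbitrarily large exponent. The proofs combine
an inequality that compares topological events at different levels with a
three-colour Hex argument, and need neither positive association nor finite
energy.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Much of the work on the large-scale topology of smooth Gaussian fields is guided
by an analogy with Bernoulli percolation, put forward for random waves by
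Bogomolny and Schmit \cite{BS02}. The analogy should extend to critical exponents
unless long-range correlations interfere. The standard test for this is the
\emph{Harris criterion} \cite{Harris,Weinrib,BS07}: a field on $\R^d$ with
covariance $\kappa$ is predicted to behave like percolation if and only if
\begin{equation}\label{e:harris}
 s^{2/\nu-2d}\int_{|x|\le s}\int_{|y|\le s}\kappa(x-y)\,dx\,dy\longrightarrow0
 \qquad\text{as }s\to\infty,
\end{equation}
where $\nu\ge2/d$ is the correlation length exponent of percolation. Beliaev,
Muirhead and Rivera \cite[Section 2.2.5]{BMR} rederive \eqref{e:harris} from
their covariance formula, noting that the available heuristics support only its
necessity. The interest of the criterion lies in its sufficiency. Since $\kappa$
enters with its sign, oscillating kernels pass the test even when they decay
slowly, and this is the usual reason for believing that random waves are in the
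percolation class. In this paper we show that sufficiency fails.

Let us begin with the main example. For an integer $s\ge2$ let
$B_s=[-s,s]\times[-2s,2s]^{d-1}$. Let $\Cross_\ell(s)$ be the event that
$\{f>\ell\}\cap B_s$ contains a path joining the faces $\{x_1=\pm s\}$, and let
$p_s(\ell)$ be its probability. The \emph{critical window} is the interval
\[
 W(s)=\{\ell\in\R:\ 1/10\le p_s(\ell)\le 9/10\},
\]
and $w(s)$ denotes its length. Two basic predictions of the percolation
hypothesis are that $w(s)=s^{-1/\nu+o(1)}$, and that crossing events in
well-separated boxes are asymptotically independent.

\begin{theorem}\label{t:wave}
Let $f$ be the monochromatic random wave on $\R^3$, that is, the centred
stationary Gaussian field with covariance $\kappa(x)=\sin|x|/|x|$.
\begin{enumerate}
\item There is a $c>0$ such that $w(s)\ge c/s$ for all large $s$.
\item If $\liminf_{s\to\infty}s\,w(s)<\infty$, then crossing events do not
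decorrelate. Precisely, there exist $z\in5\Z^3\setminus\{0\}$ and $c>0$ such
that, for infinitely many $s$ and some $\ell\in W(s)$, the event
$\Cross_\ell(s)$ and its translate by $sz$ have covariance at least $c$.
\end{enumerate}
\end{theorem}

We make three comments on this statement.
\begin{itemize}
\item The wave satisfies \eqref{e:harris}. Indeed, if the spectral measure $\mu$
vanishes near the origin, then the integral in \eqref{e:harris} equals
$\int|\widehat{1}_{\{|x|\le s\}}|^2d\mu=O(s^{d-1})$, and $2/\nu\le d$.
\item In three dimensions $\nu\approx0.876$ \cite{WZZGD}, so the percolation
window is about $s^{-1.14}$. Given only that $\nu<1$, as is assumed in
\cite{BMR}, the random wave is not in the percolation universality class.
\item The obstruction is carried by $f^2$ rather than by $f$. Its covariance
$2\kappa^2$ is non-negative and decays on average like $|x|^{-2}$, too slowly
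for \eqref{e:harris}. At a non-zero level, a fluctuation in the amplitude of $f$
acts exactly like a change of level.
\end{itemize}

\subsection{Counterexamples in every dimension}

The same mechanism gives counterexamples that do not depend on the numerical
value of $\nu$.

\begin{theorem}\label{t:all}
Let $d\ge3$, $0<\beta<d/2$ and $\varepsilon>0$. There is a smooth centred
stationary Gaussian field on $\R^d$, invariant under the symmetries of the cube,
such that:
\begin{enumerate}
\item its spectral measure is supported in $\{1\le|k|\le3\}$, so that
\eqref{e:harris} holds;
\item $|\kappa(x)|\le C(1+|x|)^{-\beta}$;
\item $w(s)\ge s^{-\beta-\varepsilon}$ for all large $s$.
\end{enumerate}
\end{theorem}

Taking $\beta<1/\nu$ contradicts the percolation hypothesis, whatever the finite
value of $\nu$. (In high dimensions $\nu=1/2$ is a theorem \cite{Hara}.) This
range of $\beta$ is the natural one, since $\kappa^2$ satisfies \eqref{e:harris}
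as soon as $\beta>1/\nu$.

\subsection{Relation to earlier work}

The bound $\nu\ge2/d$ for independent disorder is due to Chayes, Chayes, Fisher
and Spencer \cite{CCFS}; see \cite{DM} for Gaussian fields. Such bounds come from
shifting the mean of the field, which requires spectral mass near the origin and
is impossible for the fields considered here. We rescale the field instead. This
idea is taken from Beliaev, McAuley and Muirhead \cite{BMM}, who used it to bound
from below the variance of the number of excursion components of the planar wave
at non-zero levels. Long-range fluctuations of the second chaos of random waves
are studied in \cite{GPS}.

Rescaling has no effect at level zero, which is the critical level in the plane
\cite{MRV}. We therefore have to show that for $d\ge3$ the window reaches
positive levels. Percolation at a positive level was proved in \cite{DRRV} for
positively correlated fields with fast decay, by pushing planar crossings into
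the third dimension, and in \cite{Rivera} for monochromatic waves in high
dimension. Neither result covers our fields. We prove the finite-volume statement
that we need by a different argument (Proposition \ref{p:level}).

\begin{remark}[What is not proved]
Our bounds on $w(s)$ are one-sided. We expect that $w(s)$ has order exactly $1/s$
in Theorem \ref{t:wave}, but do not prove this. The inequality $\nu<1$ for
three-dimensional percolation is known only numerically. We do not show that any
amended criterion is sufficient, and we say nothing about the planar conjecture
of \cite{BS02}.
\end{remark}

\section{A comparison inequality for topological events}\label{s:main}

\subsection{The inequality}

Throughout, $c$ and $C$ denote positive constants that may depend on the field
and may change from line to line.

\begin{condition}\label{c:field}
The field $f$ is a centred stationary Gaussian field on $\R^d$. Its spectral
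measure $\mu$ is compactly supported and invariant under permutations of the
coordinates. The vector $\nabla f(0)$ is non-degenerate, and
$|\kappa(x)|\le C(1+|x|)^{-\beta}$ for some $\beta>0$.
\end{condition}

Such a field is smooth, and $(f(0),\nabla f(0))$ is non-degenerate. Every
derivative of $\kappa$ is also $O(|x|^{-\beta})$, because $\kappa=\kappa*\psi$
for a Schwartz function $\psi$. The monochromatic wave, for which $\mu$ is
uniform on the unit sphere, satisfies the condition in each dimension $d\ge2$.

\begin{definition}[Effective dimension]
For $R\ge2$ let $N_\mu(R)$ be the least number of balls of radius $1/R$ that
cover the support of $\mu$. Set $D(R)=R^{d-1}$ if $\mu$ is supported on finitely
many spheres centred at the origin, and $D(R)=N_\mu(R)(\log R)^d$ otherwise.
\end{definition}

We use the notion of topological event from \cite{BMR}. For an integer $R\ge2$,
stratify $\Lambda_R=[-R,R]^d$ by the relatively open faces, of all dimensions, of
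the unit lattice cubes. Write $[\{f>\ell\}]_R$ for the class of
$\{f>\ell\}\cap\Lambda_R$ under isotopies that preserve each stratum. This class
determines the crossing events of all lattice boxes in $\Lambda_R$. If $\Phi$ is
a function of the class, we write $\Phi_\ell=\Phi([\{f>\ell\}]_R)$.

\begin{theorem}[Comparison of levels]\label{t:compare}
Assume Condition \ref{c:field} and let $A>0$. There exist $c,C>0$ such that the
following holds for every integer $R\ge2$ and every $[0,1]$-valued function
$\Phi$. If $\ell,\ell'>0$ and $t:=\sqrt{D(R)}\,|\log(\ell'/\ell)|\le c$, then
\[
 \big|\E[\Phi_{\ell'}]-\E[\Phi_\ell]\big|\le C\,t\sqrt{\Var(\Phi_\ell)}+CR^{-A}.
\]
\end{theorem}

The second ingredient places part of the window away from zero.

\begin{proposition}[Crossings at a positive level]\label{p:level}
Assume Condition \ref{c:field} and $d\ge3$. There is an $\eta>0$ such that
$\liminf_{s\to\infty}p_s(\eta)\ge1/2$.
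\end{proposition}

\subsection{Applications}

The following two results are proved in Section \ref{s:appl}. Taken with $d=3$,
they contain Theorem \ref{t:wave}.

\begin{theorem}[Width of the window]\label{t:window}
Assume Condition \ref{c:field} and $d\ge3$. Then $w(s)\ge c\,D(s)^{-1/2}$ for all
large $s$.
\end{theorem}

In terms of exponents: if the support of $\mu$ has upper box dimension $\gamma$,
then the correlation length exponent of $f$ is at least $2/\gamma$. Thus the
dimension of the spectrum replaces the dimension of space in the bound of
\cite{CCFS}.

\begin{theorem}[Failure of mixing]\label{t:mixing}
Let $f$ be the monochromatic wave on $\R^d$, $d\ge3$, and suppose that
$\liminf_s s^{(d-1)/2}w(s)<\infty$. Then there exist $z\in5\Z^d\setminus\{0\}$
and $c>0$ such that, for infinitely many $s$ and some $\ell\in W(s)$, the event
$\Cross_\ell(s)$ and its translate by $sz$ have covariance at least $c$.
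\end{theorem}

\subsection{Proof sketch}

Up to an error too small to affect the topology, the restriction of $f$ to
$\Lambda_R$ is a Gaussian vector of dimension $O(D(R))$. Multiplying such a
vector by $1+t/\sqrt{D(R)}$ changes its law by $O(t)$. It changes the excursion
set exactly as dividing the level by the same factor does. This gives Theorem
\ref{t:compare}.

For Proposition \ref{p:level} we colour a three-dimensional cube with three
colours. One marks the points at which $\nabla f$ is small, and the other two
record the sign of $f$ elsewhere. By the Hex theorem some colour crosses the
cube. The first colour is unlikely to do so, so one of the signs does, along a
path on which the gradient is bounded below. One step of gradient ascent (or
descent) moves this path a definite distance away from level zero.

\section{Heart of the comparison: the finite-dimensional case}

\begin{lemma}\label{l:scale}
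Let $X$ be a standard Gaussian vector in $\R^N$, let $\Psi$ be bounded and
measurable, and let $|\log r|\le1/(4\sqrt N)$. Then, for an absolute constant $C$,
\[
 \big|\E[\Psi(rX)]-\E[\Psi(X)]\big|\le C\sqrt N\,|\log r|\,\sqrt{\Var(\Psi(X))}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the density of the law of $rX$ with respect to that of $X$, evaluated
at $X$. The left-hand side equals $|\cov(\Psi(X),Z)|$. A Gaussian integral gives
\[
 \E[Z^2]=\big(r^2(2-r^2)\big)^{-N/2}=\big(1-(1-r^2)^2\big)^{-N/2}.
\]
Since $|1-r^2|\le3|\log r|\le3/(4\sqrt N)$, we obtain
$\Var(Z)\le CN(\log r)^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{From the finite to the infinite-dimensional case}

In this section we prove Theorem \ref{t:compare}. We first approximate the field,
and then check that the approximation preserves the topology.

\subsection{Approximation}

\begin{lemma}\label{l:approx}
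For each $R\ge2$ there exist $N\le CD(R)$, smooth functions $u_1,\dots,u_N$ and a
standard Gaussian vector $X\in\R^N$, defined on the same space as $f$, such that
$\tilde f=\sum_jX_ju_j$ satisfies, for every $A>0$,
\[
 \E\|f-\tilde f\|_{C^1(\Lambda_R)}^2\le C_AR^{-A}.
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Write
$f(x)=\mathrm{Re}\int e^{ik\cdot x}\,dW(k)$, where the real and imaginary parts
of $W$ are independent white noises with control measure $\mu$. We find a
function $E(k,x)$, smooth in $x$, with two properties. First, all the functions
$E(\cdot,x)$ lie in one subspace of $L^2(\mu)$ of dimension at most $CD(R)$.
Second, for every $A$,
\begin{equation}\label{e:taylor}
 \big|\partial_x^\alpha\big(e^{ik\cdot x}-E(k,x)\big)\big|\le C_AR^{-A},
 \qquad k\in\mathrm{supp}\,\mu,\quad x\in\Lambda_R,\quad|\alpha|\le d+1.
\end{equation}
Then $\tilde f=\mathrm{Re}\int E(k,\cdot)\,dW(k)$ has the required form, and the
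estimate follows from the Sobolev inequality on unit cubes.

In general, partition the support of $\mu$ into $N_\mu(R)$ Borel sets, the $j$th
contained in the ball of radius $1/R$ around a point $k_j$. On the $j$th set put
\[
 E(k,x)=e^{ik_j\cdot x}\sum_{n<L}\frac{(i(k-k_j)\cdot x)^n}{n!},
 \qquad L=\lceil\log R\rceil.
\]
The dimension is at most $N_\mu(R)L^d$. As $|(k-k_j)\cdot x|\le\sqrt d$, the
left-hand side of \eqref{e:taylor} is at most $C^L/(L-d-1)!$, which decays faster
than any power of $R$.

If $\mu$ is supported on finitely many spheres, of radius at most $\rho$, put
instead $E(k,x)=\sum_{n<L}(ik\cdot x)^n/n!$ with
$L=\lceil10\sqrt d\,\rho R\rceil$. The error in \eqref{e:taylor} is then
exponentially small in $R$. The polynomials of degree less than $L$, restricted
to a sphere, form a space of dimension $O(L^{d-1})$.
\end{proof}

\subsection{Stability of the topology}

\begin{lemma}\label{l:stable}
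For every $A>0$, uniformly in $\ell\in\R$,
\[
 \prob\big[\,[\{f>\ell\}]_R\ne[\{\tilde f>\ell\}]_R\,\big]\le C_AR^{-A}.
\]
\end{lemma}

\begin{proof}
Let $F$ be a stratum of dimension $k$, and let $\nabla_F$ be the gradient along
$F$. For $\delta\in(0,1)$ let $S_\delta$ be the set of $x\in F$ at which
$|f(x)-\ell|\le\delta$ and $|\nabla_Ff(x)|\le\delta$. The vector
$(f(x),\nabla_Ff(x))$ has a bounded density, so the expected $k$-dimensional
volume of $S_\delta$ is at most $C\delta^{k+1}$.

Set $K=\delta^{-1/(2d+2)}$. If $S_\delta\neq\emptyset$ and
$\|f\|_{C^2(\overline F)}\le K$, then $S_{CK\delta}$ has volume at least
$c\delta^k$. By Markov's inequality and the Gaussian tail of
$\|f\|_{C^2(\overline F)}$,
\[
 \prob[S_\delta\ne\emptyset]\le CK^{d+1}\delta+C\delta\le C\delta^{1/2}.
\]

Take $\delta=R^{-2(A+d)}$. By a union bound over the $O(R^d)$ strata and Lemma
\ref{l:approx}, with probability at least $1-C_AR^{-A}$ all the sets $S_\delta$
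are empty and $\|f-\tilde f\|_{C^1(\Lambda_R)}<\delta$. On this event, no
function on the segment from $f-\ell$ to $\tilde f-\ell$ has a stratified
critical point at level zero in $\Lambda_R$. Two $C^2$ functions that are joined
by a path of functions with this property have stratified isotopic excursion
sets; this consequence of Thom's isotopy lemma is proved in
\cite[Section 5.2]{BMR}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:compare}}

For $v\in\R^N$ set $\Psi(v)=\Phi([\{\sum_jv_ju_j>\ell\}]_R)$ if
$\sum_jv_ju_j-\ell$ has no stratified critical point at level zero, and
$\Psi(v)=0$ otherwise. This function is locally constant on an open set and zero
elsewhere, hence measurable. Put $r=\ell/\ell'$, so that
$\{\tilde f>\ell'\}=\{r\tilde f>\ell\}$. By Lemma \ref{l:stable} and its proof,
\[
 \Phi_\ell=\Psi(X)\qquad\text{and}\qquad\Phi_{\ell'}=\Psi(rX)
\]
outside an event of probability $CR^{-2A}$. In particular
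$\Var(\Psi(X))\le\Var(\Phi_\ell)+CR^{-2A}$. Since $N\le CD(R)$, Lemma
\ref{l:scale} applies once $t$ is small enough, and it gives the theorem.\qed

\section{Crossings at a positive level}\label{s:level}

In this section we prove Proposition \ref{p:level}. Let $g$ be the restriction of
$f$ to $\R^3\times\{0\}$. Gradients and Hessians are taken in $\R^3$. For
$x\in\R^3$ let
\[
 m(x)=\sup_{|y-x|\le1}\big(|\nabla g(y)|+\|\nabla^2g(y)\|_{\mathrm{op}}\big),
\]
and for $\tau\in(0,1)$ and $K>1$ define the open set
\[
 U=\{|\nabla g|<\tau\}\cup\{m>K\}.
\]

\subsection{The exceptional set does not cross}

\begin{lemma}\label{l:nocross}
One can choose $K$ and $\tau$ so that, with probability tending to $1$ as
$s\to\infty$, no path in $U$ joins two opposite faces of $[-s-1,s+1]^3$.
\end{lemma}

\begin{proof}
For $z\in\Z^3$ let $Q_z=z+[-\frac12,\frac12]^3$, and let $\phi_z$ be the supremum
of $|\nabla g|+\|\nabla^2g\|_{\mathrm{op}}$ over $z+[-2,2]^3$. Call $z$
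\emph{rough} if $\phi_z>K$. Call it \emph{flat} if it is not rough and
$|\nabla g|<\tau$ somewhere on $\partial Q_z$. Call it \emph{bad} in either case.
A path in $U$ that crosses the cube meets the boundary of every $Q_z$ that it
visits. It therefore yields a $*$-connected set of bad sites of diameter at least
$s$. Distances between sites are measured in the sup-norm.

\smallskip
\emph{Step 1: trees.} We use the tree embedding of \cite{Rath}. Fix an integer
$L\ge20$. A $0$-tree rooted at $x\in\Z^3$ is the set $\{x\}$. For $n\ge1$, an
$n$-tree rooted at $x\in L^n\Z^3$ is the union of two $(n-1)$-trees rooted at
points $x_1,x_2\in L^{n-1}\Z^3$ with $|x_j-x|=jL^n$. There are at most
$C_L^{2^n}$ such trees with a given root.

Every site of an $n$-tree is within distance $3L^n$ of the root. So, as seen from
any site of the tree, the other sites fall into groups $k=1,\dots,n$, where group
$k$ has $2^{k-1}$ members, all at distance at least $L^k-6L^{k-1}\ge L^k/2$. In
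particular an $n$-tree has $2^n$ sites.

We claim that a $*$-connected set which contains a site at distance less than
$L^n$ from $x\in L^n\Z^3$, and a site at distance at least $2L^n$, contains an
$n$-tree rooted at $x$. This is clear for $n=0$. For $n\ge1$ the set contains
sites $y_1,y_2$ with $|y_j-x|=jL^n$. Round the coordinates of $y_j-x$ towards
zero to multiples of $L^{n-1}$. This gives $x_j$ with $|x_j-x|=jL^n$ and
$|x_j-y_j|<L^{n-1}$. The set has diameter greater than $L^n$, so the induction
hypothesis applies at $x_1$ and at $x_2$.

\smallskip
\emph{Step 2: choice of $L$.} Let $\bar\kappa(r)$ be the supremum of
$|\partial^\alpha\kappa(x)|$ over $|\alpha|\le4$ and $|x|\ge r-4$. Since
$\bar\kappa(r)=O(r^{-\beta})$,
\[
 \sum_{k\ge1}2^{k-1}\,\bar\kappa(L^k/2)\longrightarrow0\qquad\text{as }L\to\infty.
\]
We can therefore fix $L$ so that the following hold for every subset $I$ of every
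tree, with constants independent of $I$.
\begin{enumerate}
\item[(a)] For any points $x_z\in Q_z$, the covariance matrix of
$(\nabla g(x_z))_{z\in I}$ is at least $c$ times the identity. Indeed, its
diagonal blocks are all equal to a fixed positive definite matrix, and its
off-diagonal blocks have small row sums.
\item[(b)] The sum $\sum_{z\in I}\phi_z$ is a supremum of centred Gaussian
variables of variance at most $C|I|$. Its mean is $|I|\,\E[\phi_0]$.
\end{enumerate}

\smallskip
\emph{Step 3: choice of $K$ and $\tau$.} By (b) and the Borell--TIS inequality,
for $K>\E[\phi_0]$,
\[
 \prob[\text{all sites of }I\text{ are rough}]
 \le\exp\big(-c\,(K-\E[\phi_0])^2|I|\big).
\]
Next, fix a $\tau$-net of each $\partial Q_z$ with at most $C\tau^{-2}$ points.
If $z$ is flat, then $|\nabla g|\le2K\tau$ at some point of its net. By (a) and a
union bound over the nets,
\[
 \prob[\text{all sites of }I\text{ are flat}]
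 \le\big(C\tau^{-2}(K\tau)^3\big)^{|I|}=(CK^3\tau)^{|I|}.
\]
If an $n$-tree is entirely bad, then at least half of its sites are rough or at
least half are flat, and the tree has $2^{2^n}$ subsets. Choosing $K$ large and
then $\tau$ small, we make the probability that a given $n$-tree is entirely bad
at most $(2C_L)^{-2^n}$.

Finally, choose $n$ with $L^{n+1}\le s<L^{n+2}$. By Step 1, a crossing in $U$
produces a bad $n$-tree rooted at one of a bounded number of points of $L^n\Z^3$.
This has probability at most $C2^{-2^n}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:level}}

Fix $K$ and $\tau$ as in Lemma \ref{l:nocross}, and set $\eta=\tau^2/(32K)$.
Define the open sets
\[
 G=\{|\nabla g|>\tau/2\}\cap\{m<2K\},\qquad
 U_1=G\cap\{g>-\eta\},\qquad U_2=G\cap\{g<\eta\},\qquad U_3=U.
\]
The sets $U_1,U_2,U_3$ cover $\R^3$.

Gale's Hex theorem \cite{Gale} states that if a three-dimensional cubic grid is
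coloured with the colours $1,2,3$, then for some $j$ a $*$-connected set of colour
$j$ joins the two faces orthogonal to $e_j$. Apply it to a grid in
$[-s-1,s+1]^3$ whose mesh is much smaller than the Lebesgue number of the cover.
We find that, for some $j$, a path in $U_j$ joins the two faces of this cube
orthogonal to $e_j$.

Let $E_j$ be the event that such a path exists in $U_j$. Then $\prob[E_3]\to0$ by
Lemma \ref{l:nocross}. The law of $g$ is invariant under $g\mapsto-g$ and under
exchanging the first two coordinates, so $\prob[E_1]=\prob[E_2]$. Hence
$\prob[E_1]\ge1/2-o(1)$.

It remains to check that $E_1\subset\Cross_\eta(s)$. Consider the continuous map
\[
 T(x)=x+\frac{\nabla g(x)}{2K}.
\]
For $x\in U_1$ we have $|T(x)-x|\le1$, and the Hessian of $g$ has norm at most
$2K$ on the segment from $x$ to $T(x)$. By Taylor's formula,
\[
 g(T(x))\ge g(x)+\frac{|\nabla g(x)|^2}{2K}-\frac{|\nabla g(x)|^2}{4K}
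 >-\eta+\frac{\tau^2}{16K}=\eta.
\]
So $T$ sends a path witnessing $E_1$ to a path in $\{g>\eta\}\cap[-s-2,s+2]^3$
that runs from $\{x_1\le-s\}$ to $\{x_1\ge s\}$. Since $s+2\le2s$, this path
contains a crossing of $B_s$.\qed

\section{Proofs of the applications}\label{s:appl}

We begin with an observation that is used twice. The function $p_s$ is
non-increasing and tends to $0$ at $+\infty$. By Theorem \ref{t:compare} with
$R=2s$, its jumps on $(0,\infty)$ tend to zero uniformly as $s\to\infty$. By
Proposition \ref{p:level}, for all large $s$ there are therefore levels $a=a(s)$
and $b=b(s)$ with
\begin{equation}\label{e:levels}
 \eta\le a<b,\qquad p_s(a)\in[0.35,\,0.4],\qquad p_s(b)\in[0.1,\,0.15].
\end{equation}
In particular $[a,b]\subset W(s)$.

\begin{proof}[Proof of Theorem \ref{t:window}]
Apply Theorem \ref{t:compare} with $R=2s$, with $\Phi$ the indicator of the
crossing, and with $\ell=a$ and $\ell'=ae^\delta$, where
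$\delta=c_0D(2s)^{-1/2}$. If $c_0$ is a small enough constant and $s$ is large,
then $p_s(ae^\delta)\ge0.25$. Hence $b>ae^\delta$ and
$w(s)\ge a\delta\ge\eta\delta$. Finally, $D(2s)\le CD(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixing}]
We work along a sequence of $s$ for which $w(s)\le C_0s^{-(d-1)/2}$. Fix an
integer $J$, to be chosen below, and put $R=5Js$. The boxes $B_s+sz$, for
$z\in\{0,5,\dots,5(J-1)\}^d$, lie in $\Lambda_R$. Let $\Phi_\ell$ be the
proportion of them that are crossed at level $\ell$, so that
$\E[\Phi_\ell]=p_s(\ell)$.

By \eqref{e:levels}, $\log(b/a)\le w(s)/\eta$, and so
\[
 \sqrt{D(R)}\,\log(b/a)\le CJ^{(d-1)/2}.
\]
We may thus divide $[a,b]$ into at most $CJ^{(d-1)/2}$ intervals, to each of
which Theorem \ref{t:compare} applies. Summing the resulting inequalities gives
\[
 \frac15\le p_s(a)-p_s(b)\le
 CJ^{(d-1)/2}\Big(\sup_{\ell\in[a,b]}\sqrt{\Var(\Phi_\ell)}+R^{-1}\Big),
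\]
with $C$ independent of $J$ and $s$. For large $s$ there is therefore a level
$\ell\in[a,b]$ with $\Var(\Phi_\ell)\ge c_1J^{-(d-1)}$, where $c_1$ does not
depend on $J$.

The diagonal terms contribute at most $J^{-d}$ to this variance. Choose
$J>2/c_1$. Then the crossing events of some two distinct boxes have covariance at
least $\frac12c_1J^{-(d-1)}$. There are only finitely many possible displacements
between the two boxes, and the result follows by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Apply Lemma \ref{l:salem} below with $\gamma=2\beta+\varepsilon$ to obtain a
measure $\sigma$. Translate $\sigma$ by $2e_1$, average over the symmetry group
of the cube, and call the result $\mu$. This is a symmetric probability measure
supported in $\{1\le|k|\le3\}$. It satisfies $N_\mu(R)\le CR^\gamma$, and its
Fourier transform $\kappa$ is $O(|x|^{-\beta})$. By symmetry, the covariance
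matrix of $\nabla f(0)$ is a positive multiple of the identity. Thus Condition
\ref{c:field} holds, and Theorem \ref{t:window} gives, for large $s$,
\[
 w(s)\ge c\,s^{-\beta-\varepsilon/2}(\log s)^{-d/2}\ge s^{-\beta-\varepsilon}.
 \qedhere
\]
\end{proof}

\appendix
\section{Thin measures with Fourier decay}

The following lemma is classical, and goes back to Salem \cite{Salem}; see also
\cite{Bluhm}. We include a proof because we need a bound on covering numbers and
not only on the Hausdorff dimension.

\begin{lemma}\label{l:salem}
Let $0<2\beta<\gamma$. There is a probability measure $\sigma$ on the closed unit
ball of $\R^d$ such that $N_\sigma(R)\le CR^\gamma$ and
$|\hat\sigma(x)|\le C(1+|x|)^{-\beta}$.
\end{lemma}

\begin{proof}
Choose an integer $q$ with $q(\gamma-2\beta)>d+1$. Then choose an integer $M$ so
large that
\[
 \rho:=M^{-1/\gamma}\le\tfrac12,\qquad 2\,q!\,M^{-q}<1,\qquad
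 \gamma\log(2\,q!)\le\log M.
\]
Let $(V_{n,j})_{n\ge0,\,1\le j\le M}$ be independent and uniform in the ball of
radius $1/2$. Given these, let $\sigma$ be the law of $\sum_n\rho^nV_{n,j_n}$,
where the $j_n$ are independent and uniform in $\{1,\dots,M\}$. For each $n\ge0$
the support of $\sigma$ is covered by $M^n$ balls of radius $\rho^n$, which gives
the first bound.

For the second, write $\hat\sigma(x)=\prod_nP_n(\rho^nx)$, where
$P_n(y)=M^{-1}\sum_je^{iy\cdot V_{n,j}}$. In the expansion of $|P_n(y)|^{2q}$
into $M^{2q}$ exponentials, at most $q!\,M^q$ are identically $1$. The
expectations of the others tend to zero as $|y|\to\infty$, by the
Riemann--Lebesgue lemma. Hence $\E|P_n(y)|^{2q}\le2\,q!\,M^{-q}$ for
$|y|\ge y_0$. At least $\gamma\log(|x|/y_0)/\log M$ values of $n$ satisfy
$\rho^n|x|\ge y_0$, and $|P_n|\le1$ for all $n$. By independence,
\[
 \E|\hat\sigma(x)|^{2q}\le C(1+|x|)^{-(\gamma q-1)}.
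\]
Since $\gamma q-1>2q\beta+d$, the function $(1+|x|)^\beta\hat\sigma(x)$ belongs
to $L^{2q}(\R^d)$ almost surely. Finally, $\hat\sigma=\hat\sigma*\psi$ for a
Schwartz function $\psi$, so H\"older's inequality shows that this function is
bounded.
\end{proof}

\end{document}
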